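\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\bF}{\mathbb F}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\sm}{\smallsetminus}
\newcommand{\N}{\mathrm N}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Kissing numbers of closed towers]{The kissing number of lattices attached to Schur-closed towers of codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bennett, Golovnev and Stephens-Davidowitz left open whether a tower of binary codes closed under the Schur product can give a lattice with exponential kissing number. We show that it cannot. The largest Euclidean kissing number of such a lattice in dimension $n$ has order exactly $n^3$, and in the $\ell_p$-norm the exponent is $\lfloor 2^{p-1}\rfloor+1$. We also show that if an arbitrary lattice contains all words of a binary linear code, then only subexponentially many of them are shortest vectors. This uses the Kahn--Kalai conjecture, proved by Park and Pham. Finally, the lattices attached to closed towers have bounded Hermite invariant.
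\end{abstract}

\maketitle

\section{Introduction}

Let $C_0\subseteq C_1\subseteq\dots\subseteq C_a=\bF_2^n$ be a tower of binary linear codes. We regard their words as vectors in $\{0,1\}^n\subseteq\bZ^n$ and put
\begin{equation}\label{eq:formula}
\Lambda:=C_0+2C_1+\dots+2^{a-1}C_{a-1}+2^a\bZ^n .
\end{equation}
This is Forney's code formula \cite{Fo}, also called Construction $\bar D$. The tower is \emph{closed} if the coordinatewise (Schur) product of any two words of $C_i$ lies in $C_{i+1}$. The set $\Lambda$ is a lattice if and only if the tower is closed (\cite{KO} Theorem 1). Up to scaling, $D_n$, $E_8$ and the Barnes--Wall lattice of dimension $16$ are of this form. In this article we determine how many short vectors $\Lambda$ can have.

Fix $1\le p<\infty$. For a lattice $L\subseteq\bR^n$, let $\kappa_p(L)$ be its \emph{kissing number}, i.e., the number of its shortest non-zero vectors in the $\ell_p$-norm. It is a well-known problem whether $\kappa_2(L)$ can grow exponentially with $n$. Laarhoven and Kominers \cite{LK} and Bennett, Hhan, Li and Stephens-Davidowitz \cite{BHLS} construct lattices with $\kappa_2\ge e^{c\sqrt n}$, and for $p>2$ exponential growth is established in \cite{BHLS}. The analogous problem for codes was solved by Ashikhmin, Barg and Vl\u{a}du\c{t} \cite{ABV}. Using curves with many rational points, they found binary linear codes with exponentially many words of minimum weight.

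Vl\u{a}du\c{t} proposed to lift these codes to lattices \cite{Vl1}, \cite{Vl2}. Bennett, Golovnev and Stephens-Davidowitz \cite{BGS} showed that his arguments are invalid, because the integral and the binary sum of two words differ by a carry. Closed towers are exactly those which absorb all carries. Whether a suitable closed tower gives a lattice with exponential kissing number is left open in \cite{BGS} Section 2.4. Our main result answers this question and gives the correct order of growth.

\begin{thm}\label{thm:main}
Let $1\le p<\infty$ and $h:=\lfloor 2^{p-1}\rfloor$.
\begin{itemize}
\item[(i)] The lattice $\Lambda$ of any closed tower of length $n$ satisfies $\kappa_p(\Lambda)\ll_p n^{h+1}$.
\item[(ii)] For every $n$ there is a closed tower of length $n$ with $\kappa_p(\Lambda)\gg_p n^{h+1}$.
\item[(iii)] For every $\alpha\ge1$ there is a constant $A=A(p,\alpha)$ with the following property. The lattice of any closed tower of length $n\ge2$ has at most $n^A$ vectors whose $\ell_p$-norm is at most $\alpha$ times the minimal one.
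\end{itemize}
\end{thm}

Here the length of a tower means the length $n$ of its codes. Nothing is assumed about the number of codes or their minimum distances. Part (iii) is of the same kind as the bounds of Gurjar and Vishnoi \cite{GV} for lattices coming from regular matroids. Taking differences of lattice points, we see that closed towers also fail to give locally dense lattices with superpolynomially many close vectors:

\begin{cor}
The largest Euclidean kissing number of the lattice of a closed tower of length $n$ has order $n^3$. A ball with arbitrary center, whose radius is a fixed multiple of the minimum distance, contains only polynomially many points of such a lattice.
\end{cor}

One may try to keep the code and to give up the tower, asking only for some lattice which contains all words of a given code. The second part of the article shows that this does not transfer the result of \cite{ABV} to lattices either.

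\begin{thm}\label{thm:lift}
Let $1\le p<\infty$ and $\gamma:=3p/(3p+2)$. Let $L\subseteq\bR^n$, $n\ge2$, be a lattice containing all words of a binary linear code $C$. Then the number of words of $C$ which are shortest non-zero vectors of $L$ in the $\ell_p$-norm is at most
\[ \exp\bigl(O_p(n^{\gamma}\log^2 n)\bigr). \]
\end{thm}

In the Euclidean case $\gamma=3/4$. We do not claim that this exponent is optimal.

Both theorems rest on a reduction to the support of a single word. If a word $c$ is a shortest vector, then each of its intersections with the other words is empty or fills a fixed proportion of $c$. This bounds the number of such words $c$ in terms of the dimension of the code restricted to one of them. The argument is a relative of the kernel method for set systems with restricted intersections (cf.\ \cite{DEF}). To bound that dimension, we cut out small subsets of $c$ by products of random words, as in the hashing argument of Valiant and Vazirani \cite{VV}.

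The two situations differ in the cost of a product. In a closed tower, a product of $t$ words lies in the lattice after multiplication by about $t$, and the restricted code turns out to have bounded dimension. In an arbitrary lattice containing $C$ the factor is $2^{t-1}$, and plain hashing gives nothing. There we use the theorem of Park and Pham \cite{PP} to pass from random linear sections to independent random subsets. We then bound the dimension by sampling, as Katz and Trevisan \cite{KT} do for locally decodable codes.

Our results do not decide whether general lattices can have exponential Euclidean kissing number. In particular, they say nothing about lattices which contain only the minimum weight words of a code, or only signed lifts of its words.

\subsection*{Notation}
A code always means a binary linear code. We identify a word with its support and with the corresponding vector in $\{0,1\}^n$. Thus $|c|$ is the weight of $c$, and the product $cb$ is the intersection of $c$ and $b$. We write $\oplus$ for the sum of words over $\bF_2$, and $+$ for their sum in $\bZ^n$. For $v\in\bR^n$ and a lattice $L$ we set
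\[ \N(v):=\sum_{x=1}^n|v_x|^p,\qquad \mu(L):=\min_{0\ne v\in L}\N(v). \]
In particular, $\N(c)=|c|$ for a word $c$. In a tower we put $C_i:=\bF_2^n$ for all $i\ge a$. The cardinality of a set $X$ is $\sharp X$.

\subsection*{Outline of the paper}
Section \ref{sec:traces} contains the reduction to the support of one word. In Section \ref{sec:towers} we study closed towers and prove Theorem \ref{thm:main}. Theorem \ref{thm:lift} is proved in Section \ref{sec:lift}. In Section \ref{sec:hermite} we bound the Hermite invariant of the lattice of a closed tower.

\section{Counting words by their traces}\label{sec:traces}

\begin{Def}
Let $C$ be a code and $c$ a word. The \textbf{traces} of $C$ on $c$ are the words $cb$ with $b\in C$.
\end{Def}

\begin{prop}\label{prop:count}
Let $C$ be a code of length $n$, let $\cW\subseteq C$, and let $u>0$, $B\ge1$, $I\ge0$ be real numbers. Assume that
\begin{itemize}
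\item[(1)] every non-zero product of two words of $C$ has weight at least $u$,
\item[(2)] $C$ has at most $B$ traces on each $c\in\cW$,
\item[(3)] $|cc'|\le I$ for any two different $c,c'\in\cW$.
\end{itemize}
Then
\[ \sharp\cW\le\Bigl(1+\frac{nB}{u}\Bigr)^{\lfloor I/u\rfloor+1}. \]
\end{prop}

\begin{proof}
Put $Q:=1+nB/u$. We say that a subset $\cW'\subseteq\cW$ \emph{has kernel} $K$ if there is a word $b\in C$ such that $cb=K$ for all $c\in\cW'$. Then every word of $\cW'$ contains $K$. We prove the following by induction on $j\ge0$:
\[ \text{if $\cW'$ has a kernel $K$ with $|K|>I-ju$, then $\sharp\cW'\le Q^j$.} \]
The proposition is the case $\cW'=\cW$, $b=K=0$ and $j=\lfloor I/u\rfloor+1$.

For $j=0$ the claim follows from (3). Let $j\ge1$ and $\sharp\cW'\ge2$. For every $c\in\cW'$ different from $K$, the set $c\sm K=c(c\oplus b)$ has at least $u$ elements by (1). Hence there is a coordinate $x\notin K$ such that the set $\cW''$ of words of $\cW'$ containing $x$ satisfies
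\[ \sharp\cW''\ge\frac un\,(\sharp\cW'-1). \]
Fix $c'\in\cW''$, and partition $\cW''$ according to the value of $K':=cc'$. By (2) there are at most $B$ parts. Each part has kernel $K'$, the required word of $C$ being $c'$.

The set $K'$ contains $K$ and $x$. Therefore
\[ K'\sm K=cc'\oplus cb=c(c'\oplus b) \]
is a non-zero product of two words of $C$, and $|K'|\ge|K|+u>I-(j-1)u$. By induction each part has at most $Q^{j-1}$ elements. Thus $\sharp\cW'\le1+\frac nuBQ^{j-1}\le Q^j$.
\end{proof}

\begin{cor}\label{cor:count}
Let $C$ be a code of length $n$ and minimum weight $w$. Assume that every non-zero product of two words of $C$ has weight at least $2^{-p}w$, and that $C$ has at most $B$ traces on each of its words of weight $w$. Then, with $h=\lfloor2^{p-1}\rfloor$, the number of words of weight $w$ in $C$ is at most
\[ \bigl(2^{p+1}Bn/w\bigr)^{h+1}. \]
\end{cor}

\begin{proof}
Different words $c,c'\in C$ of weight $w$ satisfy $w\le|c\oplus c'|=2w-2|cc'|$. So Proposition \ref{prop:count} applies with $I=w/2$ and $u=2^{-p}w$. It remains to note that $nB/u\ge1$.
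\end{proof}

\section{Short vectors of closed towers}\label{sec:towers}

\subsection{Preliminaries}\label{sec:prelim}

Fix a closed tower of length $n$ with lattice $\Lambda$. Put
\[ \mu:=\mu(\Lambda),\qquad w_i:=2^{-ip}\mu\quad(i\ge0). \]
Every $v\in\bZ^n$ has a unique $2$-adic expansion $v=\sum_{i\ge0}2^id_i(v)$ with $d_i(v)\in\{0,1\}^n$. It is infinite if $v$ has a negative entry. By \eqref{eq:formula},
\begin{equation}\label{eq:digits}
v\in\Lambda\iff d_i(v)\in C_i\ \text{ for all } i\ge0 .
\end{equation}

\begin{lm}\label{lm:weights}
Let $i\ge0$.
\begin{itemize}
\item[(i)] Every non-zero word of $C_i$ has weight at least $w_i$.
\item[(ii)] Every non-zero product of $t\ge1$ words of $C_i$ has weight greater than $(2t)^{-p}w_i$.
\end{itemize}
\end{lm}

\begin{proof}
If $0\ne c\in C_i$, then $2^ic\in\Lambda$, and so $2^{ip}|c|\ge\mu$. This is (i).

By induction on $s$, a product of $2^s$ words of $C_i$ lies in $C_{i+s}$. As $cc=c$, the same is true for a product of fewer words. Choose $s$ with $t\le2^s<2t$ and apply (i) to $C_{i+s}$.
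\end{proof}

\begin{lm}\label{lm:shape}
Every shortest non-zero vector of $\Lambda$ has the form $2^i(c-2e)$, where $c\in C_i$ has weight $w_i$ and $e\in C_{i+1}$ is contained in $c$.
\end{lm}

\begin{proof}
Let $v$ be such a vector, let $i$ be minimal with $d_i(v)\ne0$, and put $c:=d_i(v)$. Then $c\in C_i$ by \eqref{eq:digits}, and $|v_x|\ge2^i$ for all $x\in c$. Hence
\[ \mu=\N(v)\ge2^{ip}|c|\ge\mu . \]
So $|c|=w_i$, and $v$ equals $\pm2^i$ on $c$ and vanishes elsewhere. Let $e\subseteq c$ be the set where $v$ is negative. Since $\Lambda$ is a group, it contains $2^ic-v=2^{i+1}e$. Now \eqref{eq:digits} gives $e\in C_{i+1}$.
\end{proof}

\subsection{Traces on a word of small weight}

The next proposition bounds at once the number of traces needed in Section \ref{sec:traces} and the number of sign patterns $e$ in Lemma \ref{lm:shape}.

\begin{prop}\label{prop:local}
For every $\beta\ge1$ there is a constant $B=B(p,\beta)$ with the following property. If $c\in C_i$ and $|c|\le\beta w_i$, then $C_{i+1}$ has at most $B$ traces on $c$.
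\end{prop}

\begin{proof}
We may assume $c\ne0$. Call two coordinates in $c$ equivalent if every word of $C_{i+1}$ takes the same value at both. Let $m$ be the number of classes. Each trace is a union of classes, so it is enough to bound $m$.

Fix $x\in c$ and put $s:=\lceil\log_2m\rceil$. Choose $b_1,\dots,b_s\in C_{i+1}$ independently and uniformly. If $y\in c$ is not equivalent to $x$, then each $b_j$ takes the same value at $x$ and $y$ with probability $1/2$. The expected number of classes, other than that of $x$, which no $b_j$ separates from $x$ is therefore $(m-1)2^{-s}<1$. So we can choose the $b_j$ such that there is no such class.

Replacing $b_j$ by $b_j\oplus c$ where necessary, we may assume that every $b_j$ contains $x$. Then the class of $x$ equals $cb_1\cdots b_s$, which is a product of $s+1$ words of $C_{i+1}$. By Lemma \ref{lm:weights}(ii) its weight is greater than
\[ (2s+2)^{-p}w_{i+1}=(4s+4)^{-p}w_i . \]
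This holds for each of the $m$ classes, and their weights add up to $|c|\le\beta w_i$. Hence
\[ m<\beta\,(8+4\log_2m)^p , \]
which bounds $m$ in terms of $p$ and $\beta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of (i)]
Let $B:=B(p,1)$. Consider an index $i$ such that $C_i$ contains a word of weight $w_i$. Then $w_i\ge1$, and $w_i$ is the minimum weight of $C_i$.

A non-zero product of two words of $C_i$ lies in $C_{i+1}$, so its weight is at least $w_{i+1}=2^{-p}w_i$. As $C_i\subseteq C_{i+1}$, Proposition \ref{prop:local} and Corollary \ref{cor:count} show that $C_i$ has at most $(2^{p+1}Bn/w_i)^{h+1}$ words $c$ of weight $w_i$.

A word $e\in C_{i+1}$ contained in $c$ is a trace on $c$, so there are at most $B$ of them for each $c$. The numbers $w_i$ form a geometric progression with ratio at most $1/2$. Lemma \ref{lm:shape} now gives
\[ \kappa_p(\Lambda)\le\sum_{i\colon w_i\ge1}B\bigl(2^{p+1}Bn/w_i\bigr)^{h+1}\le2B\,(2^{p+1}Bn)^{h+1}. \qedhere \]
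\end{proof}

\begin{proof}[Proof of (ii)]
We may assume that $n$ is large. We use a shortened extended BCH code. Identify the coordinates with $n$ elements of a field $F$ of characteristic $2$, where $n\le\sharp F<2n$. Let $C$ consist of the sets $Z$ of even size with
\[ \sum_{z\in Z}z^j=0\qquad\text{for all odd $j$ with } 1\le j\le2h-3 . \]
By squaring, the power sums of such a set vanish for all $0\le j\le2h-2$. By the Vandermonde determinant, a non-empty $Z\in C$ has at least $2h$ elements.

On the subsets of size $h$, the tuple of these $h-1$ odd power sums takes at most $(2n)^{h-1}$ values. By the Cauchy--Schwarz inequality, there are at least
\[ \binom nh^2(2n)^{1-h}-\binom nh\gg_p n^{h+1} \]
ordered pairs of different subsets with the same tuple. The symmetric difference of such a pair is a non-zero word of $C$. Hence the two subsets are disjoint, and the word has weight $2h$. Each word arises from at most $\binom{2h}h$ pairs.

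The tower $C\subseteq\bF_2^n$ is closed, and its lattice is $\Lambda=C+2\bZ^n$. As $2h\le2^p$, we have $\mu(\Lambda)=2h$. So all the words just found are shortest vectors.
\end{proof}

\begin{proof}[Proof of (iii)]
Put $\beta:=2^{p+1}\alpha^p$, and let $v\in\Lambda$ satisfy $\N(v)\le\alpha^p\mu$. With $d_{-1}(v):=0$, define
\[ g_i:=d_{i-1}(v)\oplus d_i(v)\in C_i\qquad(i\ge0). \]
The sequence $(g_i)_i$ determines $v$.

If $|v_x|<2^{i-1}$, then the digits of $v_x$ with indices $i-1$ and $i$ agree: both are $0$ if $v_x\ge0$, and both are $1$ if $v_x<0$. Thus $x\in g_i$ implies $2^i\le2|v_x|$. Summing a geometric series for each $x$, we get
\[ \sum_i2^{ip}|g_i|\le2^{p+1}\N(v)\le\beta\mu,\qquad\text{i.e.,}\qquad\sum_i\frac{|g_i|}{w_i}\le\beta . \]
By Lemma \ref{lm:weights}(i), at most $\beta$ of the words $g_i$ are non-zero. Each of them satisfies $w_i\le|g_i|\le\beta w_i$, which forces $\beta^{-1}\le w_i\le n$. There are at most $1+\log_2(\beta n)$ indices $i$ with this last property.

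For such an index, apply Proposition \ref{prop:count} to the words of $C_i$ of weight at most $\beta w_i$. We take $u=2^{-p}w_i$, $I=\beta w_i$ and $B=B(p,\beta)$ from Proposition \ref{prop:local}. It follows that the number of possible pairs $(i,g_i)$ with $g_i\ne0$ is at most
\[ P:=\bigl(1+\log_2(\beta n)\bigr)\,(1+2^p\beta Bn)^{2^p\beta+1}. \]
Hence there are at most $(1+P)^\beta$ vectors $v$, which is polynomial in $n$.
\end{proof}

\section{Lattices containing a code}\label{sec:lift}

\subsection{Preliminaries: the theorem of Park and Pham}

Let $\cF$ be a family of subsets of a finite set. Assume that $\cF$ is non-empty, does not contain the empty set, and is stable under passing to supersets. For $0<\rho<1$, one calls $\cF$ \emph{$\rho$-small} if there is a family $\cG$ of subsets such that every member of $\cF$ contains a member of $\cG$ and
\[ \sum_{U\in\cG}\rho^{\sharp U}\le\frac12 . \]

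\begin{thm}[\cite{PP} Theorem 1.1]\label{thm:PP}
There is an absolute constant $K_0$ with the following property. Let $\cF$ be as above, on a set with at most $w$ elements, where $w\ge2$. Assume that $\cF$ is not $\rho$-small. Form a random subset by retaining each element independently with probability $\min(1,K_0\rho\log w)$. Then this subset belongs to $\cF$ with probability at least $1/2$.
\end{thm}

We also need the standard expression of a product of words by their binary sums.

\begin{lm}\label{lm:product}
If a lattice $L$ contains all words of a code $C$, then $2^{t-1}c_1\cdots c_t\in L$ for all $t\ge1$ and all $c_1,\dots,c_t\in C$.
\end{lm}

\begin{proof}
For $S\subseteq\{1,\dots,t\}$ put $c_S:=\bigoplus_{j\in S}c_j$. In the ring $\bZ^n$ we have $1-2c_S=\prod_{j\in S}(1-2c_j)$. Therefore
\[ 2^tc_1\cdots c_t=\prod_{j=1}^t\bigl(1-(1-2c_j)\bigr)=\sum_S(-1)^{\sharp S}(1-2c_S)=-2\sum_S(-1)^{\sharp S}c_S . \qedhere \]
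\end{proof}

\subsection{Traces on a shortest vector}

\begin{prop}\label{prop:rank}
Let $L$ be a lattice containing all words of a code $C$. Let $c\in C$ have weight $w=\mu(L)$. Then $C$ has $2^r$ traces on $c$, where
\[ r\ll_p w^\gamma\log^2(2w),\qquad\gamma=\frac{3p}{3p+2}. \]
\end{prop}

\begin{proof}
Each coordinate in $c$ defines a linear form on $C$. Let $X$ be the set of the different forms obtained in this way. Then $\sharp X\le w$, and $r$ is the dimension of the span of $X$. Every $x\in X$ satisfies $x(c)=1$.

Since $r\le w$, we may assume that $w$ is large in terms of $p$. Put $M:=w^{1-\gamma}$. Call $x\in X$ \emph{light} if it comes from at most $M$ coordinates in $c$. At most $w/M=w^\gamma$ forms are not light.

Let $t$ be the largest integer with $2^{(t+1)p}<w^\gamma$. Then $t\ge1$ and $2^{t+2}\ge w^{\gamma/p}$. As $2\gamma/(3p)=1-\gamma$, we have
\begin{equation}\label{eq:rho}
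\rho:=2^{-2t/3}\le2^{4/3}w^{\gamma-1}.
\end{equation}
Fix a light form $x$. Let $\cF_x$ be the family of those subsets of $X\sm\{x\}$ whose span contains $x$. For $b_1,\dots,b_t\in C$ put
\[ Y:=\{y\in X\sm\{x\}\colon y(b_j)=x(b_j)\text{ for }j=1,\dots,t\}. \]

\emph{Step 1: $Y\in\cF_x$ for every choice of the $b_j$.} Replacing $b_j$ by $b_j\oplus c$ does not change $Y$, so we may assume $x(b_j)=1$ for all $j$. Suppose that $x$ is not in the span of $Y$. Then there is $b\in C$ with $x(b)=1$ and $y(b)=0$ for all $y\in Y$. The product $e:=cbb_1\cdots b_t$ consists exactly of the coordinates in $c$ which define $x$. By Lemma \ref{lm:product}, $2^{t+1}e$ is a non-zero vector of $L$. But
\[ \N(2^{t+1}e)\le2^{(t+1)p}M<w=\mu(L), \]
a contradiction. In particular $\cF_x$ is non-empty. It does not contain the empty set, since $x\ne0$.

\emph{Step 2: $\cF_x$ is not $\rho$-small.} Let $W$ be a minimal member of $\cF_x$. Then $W$ is linearly independent, and its elements add up to $x$. Evaluating at $c$ shows that $\sharp W$ is odd. As $x\notin W$, we get $\sharp W\ge3$.

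If $U$ is a proper subset of $W$, then $U\cup\{x\}$ is linearly independent, and hence so are the forms $y-x$ with $y\in U$. For $U=W$, these forms span a space of dimension at least $\sharp W-1\ge\frac23\sharp W$. Choose $b_1,\dots,b_t\in C$ independently and uniformly. In both cases we obtain
\[ \Pr(U\subseteq Y)\le2^{-\frac23t\,\sharp U}=\rho^{\sharp U}. \]

Now let $\cG$ be a family such that each member of $\cF_x$ contains a member of $\cG$. By Step 1, $Y$ always contains a minimal member of $\cF_x$, and this in turn contains some $U\in\cG$. The union bound over those $U\in\cG$ which lie in a minimal member gives $\sum_{U\in\cG}\rho^{\sharp U}\ge1$.

\emph{Step 3: a small spanning set.} Let $s:=\lceil\log_2w\rceil$. Take $s$ independent random subsets of $X$, each retaining the elements independently with probability $\min(1,K_0\rho\log w)$. Let $Z$ be their union. By Step 2 and Theorem \ref{thm:PP}, a given light form lies outside the span of $Z$ with probability at most $2^{-s}\le1/w$.

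The span of $X$ is generated by $Z$, the forms which are not light, and the light forms outside the span of $Z$. Taking expectations, we get
\[ r\le sK_0\rho\,w\log w+w^\gamma+1 . \]
Together with \eqref{eq:rho} this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
We may assume that some word of $C$ is a shortest non-zero vector of $L$. Then $w:=\mu(L)$ is the minimum weight of $C$, and we have to count the words of weight $w$.

By Lemma \ref{lm:product} with $t=2$, every non-zero product of two words of $C$ has weight at least $2^{-p}w$. By Proposition \ref{prop:rank}, we may apply Corollary \ref{cor:count} with $\log B\ll_p w^\gamma\log^2(2w)$. So the number of words of weight $w$ is at most
\[ n^{h+1}\exp\bigl(O_p(w^\gamma\log^2(2w))\bigr). \]
As $w\le n$, the theorem follows.
\end{proof}

\section{The Hermite invariant}\label{sec:hermite}

In this section $p=2$, and we use only Section \ref{sec:prelim}. The Hermite invariant of a lattice $L$ of rank $n$ is $\mu(L)/\det(L)^{2/n}$, where $\det(L)$ denotes the covolume. For the densest lattices it grows linearly with $n$. For closed towers it does not grow at all.

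\begin{prop}\label{prop:hermite}
The lattice of a closed tower has Hermite invariant less than $4^9$.
\end{prop}

The proof needs a product of small weight in any code of positive rate. The growth of the Schur powers of such codes is well studied (cf.\ \cite{Ra}, \cite{MZ}). We give a direct proof of the form which we use.

\begin{lm}\label{lm:rate}
Let $C$ be a code of length $n$ and dimension $\theta n>0$, and let $R:=\lceil1/\theta\rceil$. Then some non-zero product of $R$ words of $C$ has weight at most $R$.
\end{lm}

\begin{proof}
Choose a non-zero subcode $D\subseteq C$, with support $E$, for which $\theta':=\dim D/\sharp E$ is maximal. Then $\theta'\ge\theta$. Regard the coordinates in $E$ as non-zero linear forms on $D$.

For $Y\subseteq E$, the words of $D$ vanishing on $Y$ form a subcode of dimension $\dim D-\rk Y$, supported in $E\sm Y$. By the choice of $D$, this dimension is at most $\theta'(\sharp E-\sharp Y)$. Hence $\rk Y\ge\theta'\sharp Y$, and so
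\[ \sharp Y\le R\rk Y\qquad\text{for all }Y\subseteq E . \]
By Edmonds' theorem \cite{Ed}, a finite matroid satisfying this inequality can be partitioned into $R$ independent sets. Let $E_1,\dots,E_R$ be such a partition of $E$.

Fix $x\in E$. For each $j$ we can remove at most one element from $E_j$ so that the span of the remaining set $E_j'$ does not contain $x$. Choose $b_j\in D$ which is $1$ at $x$ and vanishes on $E_j'$. Then $b_1\cdots b_R$ contains $x$ and is contained in $\bigcup_j(E_j\sm E_j')$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hermite}]
Put $\theta_i:=\dim C_i/n$. If $\theta_i>0$, then Lemmas \ref{lm:rate} and \ref{lm:weights}(ii) give $w_i<4R^3$ with $R=\lceil1/\theta_i\rceil\le2/\theta_i$. Thus $\theta_i<2(4/w_i)^{1/3}$ for every $i$, and
\[ \sum_{i\colon w_i\ge1}\theta_i\le\frac{2\cdot4^{1/3}}{1-4^{-1/3}}<9 . \]
We have $\mu\le4^a$, and at most $a-\log_4\mu$ indices $i<a$ satisfy $w_i<1$. Hence $\sum_{i<a}\theta_i<a-\log_4\mu+9$. By \eqref{eq:digits}, $\det(\Lambda)=\prod_{i<a}2^{n(1-\theta_i)}$. Therefore
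\[ \log_4\frac{\mu}{\det(\Lambda)^{2/n}}=\log_4\mu-a+\sum_{i<a}\theta_i<9. \qedhere \]
\end{proof}

\begin{rem}
A code with at least $2^{\theta n}$ words of minimum weight, for fixed $\theta>0$, has dimension at least $\theta n$. By Lemmas \ref{lm:rate} and \ref{lm:product}, every lattice $L$ containing all its words satisfies $\mu(L)\le4^{R-1}R$ with $R=\lceil1/\theta\rceil$. In particular, lattices containing the codes of \cite{ABV} have bounded minimum distance.
\end{rem}

\begin{thebibliography}{BHLS}

\bibitem[ABV]{ABV} A. Ashikhmin, A. Barg, S. Vl\u{a}du\c{t}, \emph{Linear codes with exponentially many light vectors}, J. Combin. Theory Ser. A 96 (2001), 396--399.

\bibitem[BGS]{BGS} H. Bennett, A. Golovnev, N. Stephens-Davidowitz, \emph{Difficulties constructing lattices with exponential kissing number from codes}, arXiv:2410.16660.

\bibitem[BHLS]{BHLS} H. Bennett, M. Hhan, Z. Li, N. Stephens-Davidowitz, \emph{Lattices with large kissing number from local density}, arXiv:2610.14380.

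\bibitem[DEF]{DEF} M. Deza, P. Erd\H{o}s, P. Frankl, \emph{Intersection properties of systems of finite sets}, Proc. London Math. Soc. (3) 36 (1978), 369--384.

\bibitem[Ed]{Ed} J. Edmonds, \emph{Minimum partition of a matroid into independent subsets}, J. Res. Nat. Bur. Standards 69B (1965), 67--72.

\bibitem[Fo]{Fo} G. D. Forney, \emph{Coset codes II: Binary lattices and related codes}, IEEE Trans. Inform. Theory 34 (1988), 1152--1187.

\bibitem[GV]{GV} R. Gurjar, N. K. Vishnoi, \emph{On the number of circuits in regular matroids (with connections to lattices and codes)}, arXiv:1807.05164.

\bibitem[KT]{KT} J. Katz, L. Trevisan, \emph{On the efficiency of local decoding procedures for error-correcting codes}, Proc. 32nd STOC (2000), 80--86.

\bibitem[KO]{KO} W. Kositwattanarerk, F. Oggier, \emph{Connections between Construction D and related constructions of lattices}, Des. Codes Cryptogr. 73 (2014), 441--455.

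\bibitem[LK]{LK} T. Laarhoven, S. D. Kominers, \emph{A lattice family with kissing numbers $\tau(\mathcal L_n)\ge e^{2\sqrt n}$}, arXiv:2609.13608.

\bibitem[MZ]{MZ} D. Mirandola, G. Z\'emor, \emph{Critical pairs for the product Singleton bound}, IEEE Trans. Inform. Theory 61 (2015), 4928--4937.

\bibitem[PP]{PP} J. Park, H. T. Pham, \emph{A proof of the Kahn--Kalai conjecture}, J. Amer. Math. Soc. 37 (2024), 235--243.

\bibitem[Ra]{Ra} H. Randriambololona, \emph{On products and powers of linear codes under componentwise multiplication}, Contemp. Math. 637 (2015), 3--78.

\bibitem[VV]{VV} L. G. Valiant, V. V. Vazirani, \emph{NP is as easy as detecting unique solutions}, Theoret. Comput. Sci. 47 (1986), 85--93.

\bibitem[Vl1]{Vl1} S. Vl\u{a}du\c{t}, \emph{Lattices with exponentially large kissing numbers}, Mosc. J. Comb. Number Theory 8 (2019), 163--177 (retracted).

\bibitem[Vl2]{Vl2} S. Vl\u{a}du\c{t}, \emph{Lattices with exponentially large kissing numbers do exist}, arXiv:2411.07371.

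\end{thebibliography}

\end{document}
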